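\documentclass[12pt]{article}
\usepackage{fullpage,amsfonts,amsmath,amsthm,url}

\newcommand{\D}{\Delta}
\newcommand{\e}{\varepsilon}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\pr}{\mathbf{Pr}}
\newcommand{\cov}{\mathbf{Cov}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\keep}{\mathrm{Keep}}
\newcommand{\eq}{\mathrm{Eq}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\opt}{\mathcal{O}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\title{Near-optimal edge correspondence colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The edge correspondence number of a simple graph of maximum degree $\D$ is shown to be at most $\D+O(\sqrt{\D}\ln^{3/2}\D)$. For linear $k$-uniform hypergraphs with $k\geq 3$ we obtain $\D+O(\D^{1-1/k})$, which also improves the known bound for list colouring.
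\end{abstract}

\section{Introduction}

In list colouring, due to Vizing~\cite{viz} and to Erd\H{o}s, Rubin and Taylor~\cite{ert}, each vertex of a graph takes a colour from a list of its own, and adjacent vertices must take different colours. Dvo\v{r}\'ak and Postle~\cite{dp} went a step further and let the meaning of ``different'' change from edge to edge. In their {\em correspondence colouring}, also called {\em DP-colouring}, each edge carries a partial matching between the lists of its ends, and the matched pairs are forbidden. List colouring is the case in which every colour is matched to itself.

A well-known conjecture of Vizing says that the edges of a simple graph of maximum degree $\D$ can be coloured from any lists of size $\D+1$. Kahn~\cite{kahn} proved that lists of size $\D+o(\D)$ suffice. The error term was reduced to $O(\D^{2/3}\sqrt{\ln\D})$ by H\"aggkvist and Janssen~\cite{hj} and to $O(\sqrt{\D}\ln^4\D)$ by Molloy and Reed~\cite{mr}. Molloy~\cite{mol} has since announced $\D^{2/5}\poly(\ln\D)$.

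Much less is known for correspondence colouring. Bernshteyn and Kostochka~\cite{bk} showed that every $\D$-regular graph with $\D\geq2$ needs at least $\D+1$ colours, and asked whether any simple graph needs $\D+2$. Molloy and Postle~\cite{mp} proved that $\D+o(\D)$ colours suffice. Their theorem was extended to local list sizes by Bonamy, Delcourt, Lang and Postle~\cite{bdlp}, and to unions of nearly disjoint graphs by Kelly, K\"uhn and Osthus~\cite{kko}. In both extensions the error term is still stated as $o(\D)$. Molloy and Postle singled out $\D+\sqrt{\D}\,\poly(\ln\D)$ as a bound that they were unable to reach. We prove such a bound here.

The formal definitions are as follows. Let $G$ be a simple graph and let $q$ be a positive integer. An {\em edge correspondence} specifies, for every two edges $e,f$ with a common end, a partial matching $M_{e,f}$ between the colours $1,\dots,q$ on $e$ and the colours $1,\dots,q$ on $f$. We seek a colour for every edge so that no two incident edges receive a matched pair. The {\em edge correspondence number} $\chi'_{DP}(G)$ is the least $q$ for which this can be done whatever the edge correspondence.

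\begin{theorem}\label{mt}
There is an absolute constant $C$ such that every simple graph $G$ of maximum degree $\D\geq2$ satisfies
\[\chi'_{DP}(G)\leq\D+C\sqrt{\D}\,\ln^{3/2}\D.\]
\end{theorem}

The same argument covers multigraphs and hypergraphs. For linear $k$-uniform hypergraphs with $k\geq3$ it gives $\D+O(\D^{1-1/k})$, with no logarithmic factor. To our knowledge the best previous error terms were $o(\D)$ for correspondence colouring~\cite{mp} and $O(\D^{1-1/k}\ln^4\D)$ for list colouring~\cite{mr}. These results are in Section~\ref{shyp}.

\medskip
{\bf Remark:} The statement that one would most like is $\chi'_{DP}(G)\leq\D+1$, which would imply Vizing's conjecture. We neither prove nor refute it, and we do not reach the exponent that Molloy announced for lists.
\medskip

The proof is an iterative random colouring, in which each iteration colours a constant proportion of the remaining edges. No colours are held in reserve. Conflicts within an iteration are resolved according to a fixed linear order. If we expose the random choices in that same order, then each choice has an effect on the outcome that we can bound in advance. This one bound gives both the near-independence and the concentration that we need.

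\section{Preliminaries}

\subsection{Setup}\label{ssetup}

We work from the start in a setting that includes all of our results. Fix an integer $k\geq2$. Constants hidden in $O(\cdot)$ depend only on $k$.

Let $G$ be a finite hypergraph whose edges have at most $k$ vertices; repeated edges are allowed. Let $\mu\geq1$ be such that any two distinct vertices lie together in at most $\mu$ edges. A reader interested only in Theorem~\ref{mt} can take $k=2$ and $\mu=1$. By adding new vertices of degree one, we may assume that every edge has exactly $k$ vertices.

An {\em instance} on $G$ consists of a list $L(e)$ for each edge $e$, together with a partial matching $M^v_{e,f}$ between $L(e)$ and $L(f)$ for each vertex $v$ and each unordered pair of distinct edges $e,f$ containing $v$. So two edges may have a different matching at each of their common vertices. A {\em colouring} of the instance picks a colour from every list, and uses no matched pair.

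\begin{definition}
An {\em option} on the edge $e$ is a pair $z=(e,c)$ with $c\in L(e)$, and $\opt(e)$ is the set of options on $e$. For $v\in e$, we let $N_v(z)$ be the set of options $(f,c')$ such that $M^v_{e,f}$ matches $c$ to $c'$. These options {\em block} $z$ at $v$. In an {\em $(L,T)$-instance}, every list has size at least $L$ and every set $N_v(z)$ has size at most $T$.
\end{definition}

Since the $M^v_{e,f}$ are matchings, we have:

\begin{observation}\label{omatch}
The options in $N_v(z)$ lie on distinct edges, all of which contain $v$. Each option blocks at most $k$ options on any one edge.
\end{observation}

In particular $|N_v(z)|$ is less than the maximum degree of $G$. So Theorem~\ref{mt} follows from the case $\mu=1$, $T=\D$ of the next theorem, after increasing $C$ to allow for rounding. For general $\mu$, the theorem gives the bound $\D+O(\sqrt{\mu\D}\ln^{3/2}\D)$ for multigraphs of maximum edge multiplicity $\mu$.

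\begin{theorem}\label{mt2}
Let $k=2$. There is an absolute constant $C$ such that if $T\geq2$ and $L\geq T+C\sqrt{\mu T}\,\ln^{3/2}T$, then every $(L,T)$-instance has a colouring.
\end{theorem}

\subsection{Probabilistic tools}

We need two standard results.

\medskip
\noindent{\bf The Lov\'asz Local Lemma}~\cite{el}. {\em Consider a finite family of events, each of which has probability at most $p$ and is mutually independent of a set containing all but at most $d\geq 1$ of the others. If $4pd\leq1$, then with positive probability none of them occurs.}

\medskip
\noindent{\bf Freedman's Inequality}~\cite{fr}. {\em Let $Y_1,\dots,Y_n$ be martingale differences with respect to a filtration $(\mathcal F_i)$. Suppose that we always have $|Y_i|\leq b$ for all $i$, and $\sum_i\ex(Y_i^2\mid\mathcal F_{i-1})\leq V$. Then for every $t>0$,
\[\pr\Bigl(\Bigl|\sum_iY_i\Bigr|\geq t\Bigr)\leq2\exp\Bigl(-\frac{t^2}{2V+2bt/3}\Bigr).\]}

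\subsection{Adapting previous work}

Molloy and Reed~\cite{mr} set aside some colours at each vertex, and use them for the edges that their procedure leaves uncoloured. As explained in~\cite{mp}, this breaks down for correspondence colouring, where a colour has no common meaning for the edges at a vertex. Instead, we continue until the lists are much longer than the sets $N_v(z)$, as in~\cite{mp,kko}. With so few spare colours, this requires almost no loss in any iteration. In particular, we cannot afford the wasteful procedures of~\cite{mp,kko}, in which a colour that is tried and then withdrawn still shortens the neighbouring lists.

Several of our ingredients are borrowed. Iterative colouring with equalizing coin flips goes back to Kahn~\cite{kahn} and is used in~\cite{mr,mp}. From~\cite{mp} we take the independent activation of options, credited there to Johansson, and the device of ignoring colours lost at $v$ when bounding $|N_v(z)|$. Hypotheses on $|N_v(z)|$ rather than on degrees appear in~\cite{rs,kko}. Tuning activation probabilities one at a time, so that each item is selected with a prescribed probability, is familiar from online contention resolution; see e.g.~\cite{efgt}. Finally, the way in which our errors add up, to a factor $\ln^{3/2}$ in the first case and to a constant in the others, parallels the theorem of Alon, Kim and Spencer~\cite{aks} on nearly perfect matchings.

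\subsection{A quick result}

The last edges will be coloured by the following lemma.

\begin{lemma}\label{lfinish}
If $L\geq1$ and $L\geq2kT$, then every $(L,T)$-instance has a colouring.
\end{lemma}

\begin{proof}
Haxell~\cite{hax} proved that if the vertices of a graph of maximum degree at most $d$ are partitioned into non-empty classes of size at least $2d$, then some independent set meets every class. Apply this to the graph in which two options are adjacent when they block each other. Its maximum degree is at most $kT$, and the classes are the sets $\opt(e)$.
\end{proof}

\section{A random colouring procedure}\label{sproc}

We first describe a single iteration. Its input is an $(L,T)$-instance, where $L\geq2$ is an integer and $0\leq T\leq L$. We discard colours until every list has size exactly $L$.

For distinct options $y,z$, write $y\sim z$ if they lie on the same edge or block each other. This defines a graph $\Gamma$ on the options, with maximum degree at most $L-1+kT<(k+1)L$. Fix any linear order $\prec$ on the options, and set
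\[\theta=\frac1{4k+4},\qquad\keep=1-\frac{\theta T}{L}.\]
Working through the options in order, define
\begin{equation}\label{epz}
p_z=\frac{\theta}{L}\prod_{y\prec z,\ y\sim z}(1-p_y)^{-1}.
\end{equation}
Then
\begin{equation}\label{epbound}
p_z\leq\frac{2\theta}L\leq\frac1L\qquad\mbox{for every option }z.
\end{equation}
Indeed, if this holds for all earlier options, then $\prod(1-p_y)\geq1-(k+1)L\cdot2\theta/L=\frac12$ in~(\ref{epz}).

The iteration runs as follows. The probabilities $\eq(z,v)$ are specified below.

\begin{enumerate}
\item {\em Activate} each option $z$ independently with probability $p_z$.
\item Let $I$ be the set of active options $z$ for which there is no active $y\prec z$ with $y\sim z$. For each $(e,c)\in I$, give $e$ the colour $c$.
\item For each option $z=(e,c)$ and each $v\in e$, flip an independent coin that lands heads with probability $\eq(z,v)$. We say that $z$ {\em survives at $v$} if this coin lands heads and $I\cap N_v(z)=\emptyset$.
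\item The {\em residual instance} consists of the uncoloured edges. Each keeps those options that survive at all $k$ of its vertices, and the matchings are restricted to these options.
\end{enumerate}

The set $I$ is independent in $\Gamma$, and it blocks no option of the residual instance. So any colouring of the residual instance combines with $I$ to give a colouring of the input.

By~(\ref{epz}), every option lies in $I$ with probability exactly $\theta/L$. Since $I$ contains at most one option on each edge,
\begin{equation}\label{euncol}
\pr(I\cap\opt(e)=\emptyset)=1-\theta\qquad\mbox{for every edge }e.
\end{equation}
The union bound gives $\pr(I\cap N_v(z)=\emptyset)\geq\keep$. So we can set
\[\eq(z,v)=\frac{\keep}{\pr(I\cap N_v(z)=\emptyset)},\]
and then $z$ survives at $v$ with probability exactly $\keep$.

For every edge $e$, every option $z$ on $e$ and every $v\in e$, we define:
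\begin{itemize}
\item $L'(e)$ is the number of options on $e$ that survive at every vertex of $e$;
\item $T'(z,v)$ is the number of options $y=(f,c')\in N_v(z)$ such that $f$ is uncoloured and $y$ survives at every vertex of $f\setminus\{v\}$.
\end{itemize}
If $z$ belongs to the residual instance, then at most $T'(z,v)$ options block it at $v$ there. If the events involved were independent, then $L'(e)$ would have mean $\keep^kL$, and $T'(z,v)$ would have mean at most $(1-\theta)\keep^{k-1}T$. To allow for errors, we let $K$ be a constant that is sufficiently large in terms of $k$, and put
\[\e(x)=K\sqrt{\frac{\mu\ln x}{x}}.\]
Writing $\e=\e(L)$, we set
\begin{equation}\label{erec}
L^+=\bigl\lceil(\keep^k-\e)L\bigr\rceil,\qquad T^+=(1-\theta)\keep^{k-1}T+\e L.
\end{equation}
We only use the procedure when $\e\leq\frac14$. In that case
\begin{equation}\label{elarge}
L\geq16K^2\mu\ln L\qquad\mbox{and}\qquad\e L\geq4K^2\mu\ln L.
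\end{equation}
In particular $L$ is as large as we like in terms of $k$, and $\e L\geq1$. In Section~\ref{sconc} we prove:

\begin{lemma}\label{lconc}
If $\e\leq\frac14$, then each of the events $L'(e)<L^+$ and $T'(z,v)>T^+$ has probability at most $L^{-8}$.
\end{lemma}

The Local Lemma lets us avoid all of these events at once.

\begin{lemma}\label{llocal}
If $\e\leq\frac14$, then with positive probability the residual instance is an $(L^+,T^+)$-instance.
\end{lemma}

\begin{proof}
Give each event in Lemma~\ref{lconc} a {\em base}. The base of $T'(z,v)>T^+$ is $z$, and the base of $L'(e)<L^+$ is some option on $e$. Each option is the base of at most $k+1$ events.

Whether an option lies in $I$ is determined by the activations of that option and its neighbours in $\Gamma$. So each event is determined by activations and coins belonging to options within distance 3 of its base in $\Gamma$. Hence it is mutually independent of all the events whose bases are at distance more than 6 from its own. A ball of radius 6 in $\Gamma$ has at most $((k+1)L)^6$ options, so we can take $d=(k+1)^7L^6$. By~(\ref{elarge}) we have $4dL^{-8}\leq1$, and the Local Lemma applies.
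\end{proof}

We now analyze the recursion~(\ref{erec}). Without the error terms, an iteration would divide $1-T/L$ by $\keep$ and multiply $L$ by $\keep^k$. So it would preserve
\[\Phi(L,T)=\Bigl(1-\frac TL\Bigr)L^{1/k}.\]
The next lemma bounds the damage done by the errors. Let
\[\gamma=1-\frac{\theta}{2k},\qquad w(x)=6\,\e(x)\,x^{1/k}=6K\sqrt{\mu\ln x}\;x^{1/k-1/2}.\]

\begin{lemma}\label{lrec}
If $L/(2k)\leq T\leq L$ and $\e\leq\frac14$, then $L^+\leq\gamma L$ and $\Phi(L^+,T^+)\geq\Phi(L,T)-w(L)$.
\end{lemma}

\begin{proof}
Write $a=\keep$ and $g=1-T/L\in[0,1]$. We have $a\leq\gamma$ and $a^k\geq1-k\theta\geq\frac34$. Since $\e L\geq1$,
\[\Bigl(1-\frac{4\e}3\Bigr)a^kL\leq(a^k-\e)L\leq L^+\leq a^kL.\]
So $L^+\leq\gamma L$. Taking $k$th roots gives
\begin{equation}\label{eroot}
\Bigl(1-\frac{4\e}3\Bigr)aL^{1/k}\leq(L^+)^{1/k}\leq L^{1/k}.
\end{equation}

Put $A=a^k$ and $B=(1-\theta)a^{k-1}T/L$. Since $a-(1-\theta)T/L=g$, we have $B/A=1-g/a\leq1$. Also $A-\e\geq\frac12$. Therefore
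\[\frac{T^+}{L^+}\leq\frac{B+\e}{A-\e}=\frac BA+\frac{\e(A+B)}{A(A-\e)}\leq1-\frac ga+4\e.\]
Combining this with~(\ref{eroot}),
\[\Phi(L^+,T^+)\geq\frac ga(L^+)^{1/k}-4\e(L^+)^{1/k}\geq gL^{1/k}-\frac{4\e}3L^{1/k}-4\e L^{1/k}\geq\Phi(L,T)-w(L).\qedhere\]
\end{proof}

Let $\Lambda=K_1\mu\ln(2\mu)$, where the constant $K_1$ depends only on $k$ and is large enough that
\begin{equation}\label{elambda}
\Lambda\geq\mathrm{e}^6\qquad\mbox{and}\qquad\e(x)\leq\tfrac14\ \mbox{ for all }x\geq\Lambda.
\end{equation}
Such a constant exists because $(\ln x)/x$ is decreasing for $x\geq\mathrm{e}$ and $\ln\Lambda\leq\ln K_1+2\ln(2\mu)$. Call a sequence $x_0,\dots,x_n$ {\em admissible} if $x_{i+1}\leq\gamma x_i$ for all $i<n$ and $x_n\geq\Lambda$.

\begin{lemma}\label{lrun}
Let $L_0$ be a positive integer and let $T_0,S\geq0$. Suppose that $\sum_iw(x_i)\leq S$ for every admissible sequence with $x_0=L_0$, and that
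\[\Phi(L_0,T_0)\geq\Lambda^{1/k}+S.\]
Then every $(L_0,T_0)$-instance has a colouring.
\end{lemma}

\begin{proof}
We construct $(L_i,T_i)$-instances for $i=0,1,\dots$, each a residual instance of the one before. We maintain that $L_{j+1}\leq\gamma L_j$ for all $j<i$, and that
\begin{equation}\label{einduct}
\Phi(L_i,T_i)\geq\Phi(L_0,T_0)-\sum_{j<i}w(L_j)\geq\Lambda^{1/k}.
\end{equation}

Suppose that we have reached step $i$. By~(\ref{einduct}), $T_i<L_i$ and $L_i\geq\Phi(L_i,T_i)^k\geq\Lambda$. So $\e(L_i)\leq\frac14$ and the sequence $L_0,\dots,L_i$ is admissible. If $T_i\leq L_i/(2k)$, then Lemma~\ref{lfinish} colours the current instance, and hence the original one.

Otherwise, Lemma~\ref{llocal} provides a residual $(L_{i+1},T_{i+1})$-instance, with parameters given by~(\ref{erec}). Lemma~\ref{lrec} gives $L_{i+1}\leq\gamma L_i$ and the first inequality in~(\ref{einduct}) for $i+1$. The second holds because $\sum_{j\leq i}w(L_j)\leq S$.

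The $L_i$ decrease geometrically and never fall below $\Lambda$. So at some step we have $T_i\leq L_i/(2k)$.
\end{proof}

It remains to add up the losses.

\begin{proof}[Proof of Theorem~\ref{mt2}]
Let $E=C\sqrt{\mu T}\ln^{3/2}T$ and $L_0=\lceil T+E\rceil$. An $(L,T)$-instance is also an $(L_0,T)$-instance. If $E\geq3T$, then Lemma~\ref{lfinish} applies. So assume that $E<3T$. Then $L_0\leq5T$, and $\mu\leq T$ if $C$ is large.

An admissible sequence starting at $L_0$ has $O(\ln T)$ terms. Since $k=2$, each term satisfies $w(x_i)=6K\sqrt{\mu\ln x_i}=O(\sqrt{\mu\ln T})$. So we can take $S=O(\sqrt\mu\ln^{3/2}T)$ in Lemma~\ref{lrun}. We also have $\Lambda^{1/2}=O(\sqrt{\mu\ln T})$. None of these implied constants depends on $C$. On the other hand,
\[\Phi(L_0,T)=\frac{L_0-T}{\sqrt{L_0}}\geq\frac{C}{\sqrt5}\sqrt\mu\,\ln^{3/2}T.\]
So Lemma~\ref{lrun} applies when $C$ is large enough.
\end{proof}

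{\bf Remark:} With $s$ spare colours and $k=2$, we start with $\Phi\approx s/\sqrt\D$. So even without error terms, the recursion would end with lists of size $O(s^2/\D)$. This is why our method stops at $\sqrt\D$.

\section{Concentration}\label{sconc}

Here we prove Lemma~\ref{lconc}. We keep the notation of a single iteration, and let $\xi_y$ be the indicator of the event that $y$ is active.

Let $\lambda$ be a non-negative function on the options. We say that a real function $F$ on sets of options is {\em $\lambda$-Lipschitz} if $|F(J)-F(J')|\leq\sum_{z\in J\triangle J'}\lambda(z)$ for all $J,J'$. Define
\[\hat\lambda(y)=\lambda(y)+\frac1L\sum_{z\sim y}\lambda(z).\]
The map $\lambda\mapsto\hat\lambda$ is linear. The degree bound on $\Gamma$ gives
\begin{equation}\label{ehat}
\max_y\hat\lambda(y)\leq(k+2)\max_y\lambda(y),\qquad\sum_y\hat\lambda(y)\leq(k+2)\sum_y\lambda(y).
\end{equation}
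The following lemma is the reason for resolving conflicts in a fixed order.

\begin{lemma}\label{linf}
If $F$ is $\lambda$-Lipschitz, then
\[F(I)-\ex F(I)=\sum_y(\xi_y-p_y)D_y,\]
where $D_y$ is determined by $(\xi_x:x\prec y)$ and always satisfies $|D_y|\leq\hat\lambda(y)$. If in addition $F_1$ is $\lambda_1$-Lipschitz, then
\begin{equation}\label{ecov}
\bigl|\cov(F(I),F_1(I))\bigr|\leq\frac1L\sum_y\hat\lambda(y)\hat\lambda_1(y).
\end{equation}
\end{lemma}

\begin{proof}
Expose the activations in the order $\prec$, and consider the Doob martingale of $F(I)$. Its increment at $y$ is $(\xi_y-p_y)D_y$, where
\[D_y=\ex\bigl(F(I)\mid(\xi_x)_{x\prec y},\ \xi_y=1\bigr)-\ex\bigl(F(I)\mid(\xi_x)_{x\prec y},\ \xi_y=0\bigr).\]
Couple these two conditional distributions by using the same activations after $y$. By Step~2 of the procedure, changing $\xi_y$ can alter $I$ only at $y$ itself and at {\em later} neighbours of $y$ that are active. The later neighbours have not been exposed, so by~(\ref{epbound}) each is active with conditional probability at most $1/L$. Hence $|D_y|\leq\hat\lambda(y)$.

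Let $D^1_y$ be the corresponding variables for $F_1$. Martingale increments at different steps are orthogonal, so the covariance equals $\sum_yp_y(1-p_y)\ex(D_yD^1_y)$. This gives~(\ref{ecov}).
\end{proof}

Next we show that what happens to an option at its different vertices is nearly independent.

\begin{lemma}\label{lindep}
Let $z$ be an option on the edge $e=\{v_1,\dots,v_k\}$. Put $S_0=\opt(e)$ and $S_j=N_{v_j}(z)$ for $1\leq j\leq k$, and let $A_j$ be the event that $I\cap S_j=\emptyset$. Then for every $J\subseteq\{0,\dots,k\}$,
\[\Bigl|\pr\Bigl(\bigcap_{j\in J}A_j\Bigr)-\prod_{j\in J}\pr(A_j)\Bigr|=O(\mu/L).\]
\end{lemma}

\begin{proof}
Let $\lambda_j$ be the indicator function of $S_j$, and let $\beta_j=\hat\lambda_j$. Since $|S_j|\leq L$, we have $\beta_j\leq2$ everywhere, and $\sum_y\beta_j(y)\leq(k+2)L$ by~(\ref{ehat}). Observation~\ref{omatch} gives three further bounds.

\begin{enumerate}
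\item[(a)] {\em If $j\geq1$, then $\sum_{y\in\opt(g)}\beta_j(y)\leq k+2$ for every edge $g$.} At most one member of $S_j$ lies on $g$, and it contributes at most 2 to the sum. Every other member has at most $k$ neighbours on $g$, and so contributes at most $k/L$.
\item[(b)] {\em If $j\geq1$ and $y$ lies on an edge $g$ with $v_j\notin g$, then $\beta_j(y)\leq k\mu/L$.} Here $y\notin S_j$. Any neighbour of $y$ in $S_j$ lies on an edge that contains $v_j$ and meets $g$. There are at most $k\mu$ such edges, and each carries at most one member of $S_j$.
\item[(c)] {\em If $y$ does not lie on $e$, then $\beta_0(y)\leq k/L$.} Such an option has at most $k$ neighbours on $e$.
\end{enumerate}

Fix $0\leq i<j\leq k$. If $i=0$, call only the edge $e$ {\em special}. If $i\geq1$, call an edge special when it contains both $v_i$ and $v_j$. There are at most $\mu$ special edges. By~(a), the options on each of them contribute at most $2(k+2)$ to $\sum_y\beta_i(y)\beta_j(y)$. For an option $y$ on any other edge, (b) and (c) give $\min\{\beta_i(y),\beta_j(y)\}\leq k\mu/L$. Therefore
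\begin{equation}\label{eoverlap}
\sum_y\beta_i(y)\beta_j(y)\leq2(k+2)\mu+\frac{k\mu}L\sum_y\bigl(\beta_i(y)+\beta_j(y)\bigr)=O(\mu).
\end{equation}

Now let $j$ be the largest element of $J$, and let $J'=J\setminus\{j\}$. As functions of $I$, the indicator of $A_j$ is $\lambda_j$-Lipschitz, and the indicator of $\bigcap_{i\in J'}A_i$ is $(\sum_{i\in J'}\lambda_i)$-Lipschitz. By~(\ref{ecov}) and~(\ref{eoverlap}), their covariance is $O(\mu/L)$ in absolute value. The lemma follows by induction on $|J|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lconc}]
{\em Expectations.} The coins are independent of each other and of $I$. So by Lemma~\ref{lindep} and the choice of $\eq$, an option survives at all of its vertices with probability at least $\keep^k-O(\mu/L)$. Using also~(\ref{euncol}), each $y\in N_v(z)$ is counted by $T'(z,v)$ with probability at most $(1-\theta)\keep^{k-1}+O(\mu/L)$. Hence
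\[\ex L'(e)\geq\keep^kL-O(\mu),\qquad\ex T'(z,v)\leq(1-\theta)\keep^{k-1}T+O(\mu).\]
Let $t=\e L/3$. By~(\ref{elarge}), the $O(\mu)$ terms are at most $t$ when $K$ is large. Since $L'(e)$ is an integer, it suffices to prove that
\begin{equation}\label{egoal}
\pr(|X-\ex X|>2t)\leq L^{-8}
\end{equation}
for $X=L'(e)$ and for $X=T'(z,v)$.

\medskip
{\em A common form.} We claim that in both cases
\[X=\sum_{y\in Y}\zeta_y\,\ind[I\cap R_y=\emptyset],\]
where:
\begin{enumerate}
\item[(i)] $|Y|\leq L$, and the $\zeta_y$ are $0/1$ variables that are independent of each other and of $I$;
\item[(ii)] each $R_y$ is a fixed set of at most $kL$ options;
\item[(iii)] no option lies in more than $k\mu+1$ of the sets $R_y$.
\end{enumerate}

For $L'(e)$, take $Y=\opt(e)$ and $R_y=\bigcup_{u\in e}N_u(y)$, and let $\zeta_y$ indicate that all $k$ coins of $y$ land heads. Property (iii) holds because an option blocks at most $k$ options on $e$.

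For $T'(z,v)$, take $Y=N_v(z)$. For $y\in Y$ lying on the edge $f$, take
\[R_y=\opt(f)\cup\bigcup_{u\in f\setminus\{v\}}N_u(y),\]
and let $\zeta_y$ indicate that the coins of $y$ at the vertices of $f\setminus\{v\}$ land heads. An option on an edge $g$ can lie in $R_y$ only if $f=g$ or $f$ contains a vertex of $g\setminus\{v\}$. At most $k\mu+1$ edges $f$ through $v$ are of this kind, and the members of $Y$ lie on distinct edges through $v$. This gives (iii).

Properties (i) and (ii) are immediate in both cases, as $T\leq L$.

\medskip
{\em The activations.} Let
\[F(I)=\ex(X\mid I)=\sum_{y\in Y}\ex(\zeta_y)\,\ind[I\cap R_y=\emptyset].\]
This function is $\lambda$-Lipschitz, where $\lambda(x)$ is the number of sets $R_y$ that contain $x$. By (i)--(iii) and~(\ref{ehat}), we have $\max_x\hat\lambda(x)=O(\mu)$ and $\sum_x\hat\lambda(x)=O(L^2)$. So the martingale increments in Lemma~\ref{linf} are $O(\mu)$ in absolute value, and their conditional variances add up to at most
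\[\sum_xp_x\hat\lambda(x)^2\leq\frac1L\,\max_x\hat\lambda(x)\,\sum_x\hat\lambda(x)=O(\mu L).\]
We have $t\leq L$ and $t^2=K^2\mu L\ln L/9$. So Freedman's Inequality gives
\[\pr(|F(I)-\ex X|\geq t)\leq2L^{-cK^2},\]
where $c>0$ depends only on $k$.

\medskip
{\em The coins.} Conditional on $I$, the variable $X$ is a sum of at most $L$ independent $0/1$ variables, and has mean $F(I)$. Freedman's Inequality with $b=1$ and $V=L$ gives
\[\pr(|X-F(I)|\geq t)\leq2L^{-cK^2},\]
after decreasing $c$ if necessary. For large $K$, the last two bounds imply~(\ref{egoal}).
\end{proof}

\section{Hypergraphs}\label{shyp}

For $k=2$, the loss $w(L_i)$ barely changes from one iteration to the next, and the number of iterations enters the bound. For $k\geq3$, the losses grow geometrically, so their sum is comparable to the last of them.

\begin{theorem}\label{mt3}
For each $k\geq3$ there is a constant $C_k$ such that if $T\geq1$ and
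\[L\geq T+C_k\,T^{1-1/k}\bigl(\mu\ln(2\mu)\bigr)^{1/k},\]
then every $(L,T)$-instance has a colouring.
\end{theorem}

\begin{proof}
Let $E=C_kT^{1-1/k}(\mu\ln(2\mu))^{1/k}$ and $L_0=\lceil T+E\rceil$. If $E\geq(2k-1)T$, then Lemma~\ref{lfinish} applies. So assume otherwise; then $L_0\leq(2k+1)T$.

Since $1/k-1/2\leq-1/6$, the function $w(x)\,x^{1/12}$ is non-increasing for $x\geq\mathrm{e}^6$. So~(\ref{elambda}) gives
\[w(x)\leq w(\Lambda)(\Lambda/x)^{1/12}\leq\tfrac32\Lambda^{1/k}(\Lambda/x)^{1/12}\qquad\mbox{for all }x\geq\Lambda.\]
An admissible sequence $x_0,\dots,x_n$ has $x_{n-j}\geq\gamma^{-j}\Lambda$ for each $j$. Therefore
\[\sum_iw(x_i)\leq\tfrac32\Lambda^{1/k}\sum_{j\geq0}\gamma^{j/12}=O(\Lambda^{1/k}).\]
So in Lemma~\ref{lrun} we can take $S$ with $\Lambda^{1/k}+S=O((\mu\ln(2\mu))^{1/k})$, where the implied constant does not depend on $C_k$. On the other hand,
\[\Phi(L_0,T)=\frac{L_0-T}{L_0^{1-1/k}}\geq\frac{C_k}{2k+1}\bigl(\mu\ln(2\mu)\bigr)^{1/k}.\]
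So Lemma~\ref{lrun} applies when $C_k$ is large enough.
\end{proof}

A hypergraph is {\em linear} if we can take $\mu=1$, and $\chi'_{DP}$ is defined for linear hypergraphs just as for graphs. Taking $T=\D$ gives:

\begin{corollary}\label{clinear}
For each fixed $k\geq3$, every linear $k$-uniform hypergraph $H$ of maximum degree $\D$ satisfies $\chi'_{DP}(H)\leq\D+O(\D^{1-1/k})$. In particular, the same bound holds for its list chromatic index.
\end{corollary}

Stronger bounds are known in some more restricted colouring problems. For the ordinary chromatic index, Kang, K\"uhn, Methuku and Osthus~\cite{kkmo} lowered the exponent $1-1/k$ when $\D$ is not too small compared with the number of vertices. For list colouring of hypergraphs that are far from linear, Gould and Kelly~\cite{gk} obtain better bounds by using the higher codegrees.

Our theorems also apply to a problem of Kelly, K\"uhn and Osthus~\cite{kko}. Let $G_1,\dots,G_m$ be graphs, any two of which share at most one vertex, such that no vertex lies in more than $k$ of them. Give each vertex $x$ a list $L(x)$. Suppose that for each $i$, each $x\in V(G_i)$ and each $c\in L(x)$, at most $D$ neighbours of $x$ in $G_i$ have $c$ in their lists. Let $f_k(D)$ be the least integer such that lists of size $D+f_k(D)$ always permit a proper colouring of $\bigcup_iG_i$. They proved that $f_k(D)=o(D)$ and asked for better estimates, pointing to $D^{1-1/k}$ as the natural target.

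\begin{corollary}
We have $f_2(D)=O(\sqrt D\ln^{3/2}D)$, and $f_k(D)=O(D^{1-1/k})$ for each fixed $k\geq3$.
\end{corollary}

\begin{proof}
Form a hypergraph on $\{1,\dots,m\}$ with an edge $e_x=\{i:x\in V(G_i)\}$ for each vertex $x$ of the union, and give $e_x$ the list $L(x)$. Any two of the graphs share at most one vertex, so we can take $\mu=1$. If $xy\in E(G_i)$, let $M^i_{e_x,e_y}$ match each colour of $L(x)\cap L(y)$ to itself. Let all other matchings be empty. Every set $N_i(z)$ has size at most $D$, and a colouring of this instance is a proper list colouring of $\bigcup_iG_i$. Now apply Theorem~\ref{mt2} or Theorem~\ref{mt3} with $T=D$.
\end{proof}

\end{document}
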